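\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\title{ARRIVAL: Sorted Blocks \& Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ARRIVAL, a token walks through a directed graph whose vertices use their two outgoing edges in turn, and we have to predict where the walk ends. Haslebacher (ICALP '25) solved this problem in time $2^{\bigO(k\log^2 n)}$ for graphs with $n$ vertices and treewidth $k$, with a corresponding bound for the multi-token version G-ARRIVAL. Fan and Kim (2026) recently obtained polynomial time for a single token by computing the fixed point of a discounted continuous relaxation.

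We give a short combinatorial proof that G-ARRIVAL can be solved in polynomial time on all graphs, which implies the treewidth bound in full. We cut the sequence of exits of every vertex into blocks and sort each block, so that the tokens become easy to simulate. We then halve the block in which each vertex stopped, and repeat. The proof only counts tokens and relies on no outside result.
\end{abstract}

\section{Introduction}

An instance of ARRIVAL, a problem due to Dohrau et al.~\cite{DGKMW}, is a directed graph in which each vertex has an \emph{even} and an \emph{odd} outgoing edge. A token starts at a given origin. It leaves each vertex along the even edge on its first visit, along the odd edge on its second visit, and so on, until it arrives at one of two destinations. These are reachable from everywhere, and the question is at which of them the walk ends. Following the token step by step can take exponential time.

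Haslebacher~\cite{Has} proved that time $2^{\bigO(k\log^2 n)}$ suffices if the graph has $n$ vertices and treewidth $k$. The full theorem concerns G-ARRIVAL, where $t^+$ tokens travel between a set $T\subseteq V$ of terminals. It states that an integral switching flow, which certifies where the tokens end up, can be computed in time
\begin{equation}\label{eq:treewidth}
  2^{\bigO\left(k\,\log(|V\setminus T|)\,\log(|V|+\log t^+)\right)}.
\end{equation}

We give a simpler proof of this theorem, and it turns out that the treewidth plays no role in it. Concretely, we compute how often each edge is traversed in time polynomial in $n$ and $\log t^+$, on any graph.

The idea is to change the order in which a vertex uses its edges. Write this order as the word $0101\cdots$, cut the word into a few blocks, and move the zeros to the front of each block. Now the vertices rarely switch, so the tokens can be simulated in bulk. The outcome may be wrong. But in that case, a counting argument shows that some vertex stops in the very block in which it stops in the true process. We do not know which vertex this is, so we halve the final block of every vertex and simulate again. In effect, each vertex performs a binary search for its own number of departures, and every round advances at least one of these searches.

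\subsection{Related Work}

Dohrau et al.~\cite{DGKMW} introduced switching flows to place ARRIVAL in $\mathsf{NP}\cap\mathsf{CoNP}$. G\"artner, Haslebacher, and Hoang~\cite{GHH21} found an algorithm with runtime $2^{\bigO(\sqrt n\log n)}$, which Ghorbani, Lopes, and Mnich~\cite{GLM} improved to $2^{\bigO(n^{1/3}\log^{2/3}n)}$. Polynomial time was achieved for tree-like multigraphs~\cite{ACD} and ladders~\cite{GHH26}, and finally for a single token on any graph by Fan and Kim~\cite{FK}.

The paper~\cite{Has} has a second result, a reduction from G-ARRIVAL to approximating a fixed point of an $\ell_1$-contraction, which we neither use nor reprove. Chen and Daskalakis~\cite{CD} recently solved the latter problem in polynomial time in a real-arithmetic model, using a homotopy, linear programming, and exponential weights. Their algorithm also makes progress by finding a box that is correct in at least one unknown coordinate.

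Two of our ingredients are standard. Pushing tokens in bulk along a path or cycle is the usual augmentation step for network flows~\cite{AMO}. The last exit from each vertex was used to recognize true runs by Friedrich and Levine~\cite{FL} and, for ARRIVAL, by G\"artner et al.~\cite{GHHKMS}.

\paragraph*{Comparison to Earlier Proofs}

The proof of~\eqref{eq:treewidth} in~\cite{Has} nests binary searches along balanced separators. It builds on the certificate theorem for switching flows, a monotonicity lemma, and the separator theorem for treewidth, and it has to split instances and recombine their solutions. We need none of these steps.

The closest work is that of Fan and Kim~\cite{FK}, and our outer loop is their idea: solve a surrogate instance that agrees with the true one at certain boundaries, refine it wherever its solution lies, and argue that one of the refinements was in the right place. In particular, Lemma~\ref{lem:compare} is a discrete counterpart of their missing-period lemma~\cite[Lemma~3.1]{FK}. Their surrogate \emph{averages} the two edges of a vertex and hence splits tokens into fractions. Accordingly, their proof uses a continuous extension of the switching rule, a discount factor with Banach's theorem, a rounding lemma, a continuation method through a sequence of linear systems, and determinant bounds for the resulting rationals.

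What is new here is to \emph{reorder} the exits instead, and to refine by bisection. The surrogate is then an ordinary token process that we simply run, so all five of these components disappear. Exponentially many tokens, as required for~\eqref{eq:treewidth}, are covered by the same argument. The price is a larger number of rounds. For one token, we use $\bigO(n^6)$ operations on $\bigO(n)$-bit integers, whereas Fan and Kim use $\bigO(n^5)$ operations on rationals.

\subsection{Outline}

Section~\ref{sec:prelim} defines G-ARRIVAL and its reordered versions, and bounds the length of their runs. Section~\ref{sec:algorithm} presents the algorithm. We implement a single round in Section~\ref{ssec:simulate}, prove the key lemma in Section~\ref{ssec:compare}, and derive the main theorem in Section~\ref{ssec:rounds}.

\section{Preliminaries}\label{sec:prelim}

G-ARRIVAL is due to Hoang~\cite{Hoang}, and we use the formulation of~\cite{Has}. In a \emph{switch graph} $G=(V,E,s_0,s_1)$, each vertex $v$ has exactly two outgoing edges, the even edge $(v,s_0(v))$ and the odd edge $(v,s_1(v))$. Loops are allowed, and parallel edges are distinguished. An instance also specifies a non-empty set $T\subseteq V$ of \emph{terminals} such that every vertex has a directed path to $T$, and a number $t_v^+\in\N_0$ of tokens for each $v\in T$, written in binary. We assume $t^+:=\sum_{v\in T}t_v^+\ge 1$ and put
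\[
  n:=|V| \qquad\text{and}\qquad m:=2n+\lceil\log_2 t^+\rceil .
\]

Suppose that each non-terminal has a \emph{schedule}, which is an infinite word over $\{0,1\}$ with positions $1,2,3,\dots$. A \emph{run} opens with every terminal $v$ sending $\lceil t_v^+/2\rceil$ tokens along its even edge and $\lfloor t_v^+/2\rfloor$ tokens along its odd edge. It continues with a sequence of \emph{moves}, each of which takes some token on a non-terminal and sends it along an outgoing edge. The $i$-th move out of $v$ uses the even edge if the $i$-th letter in the schedule of $v$ is $0$, and the odd edge otherwise. The run is \emph{complete} if it ends with all tokens on terminals. Its \emph{profile} $x:E\to\N_0$ counts the traversals of each edge, including those of the opening. We write $x^+(v)$ and $x^-(v)$ for the sum of $x$ over the outgoing and incoming edges of $v$, respectively.

A run is \emph{alternating} if all schedules are equal to $0101\cdots$. G-ARRIVAL asks for the numbers $x^-(v)$ with $v\in T$, where $x$ is the profile of a complete alternating run. This \emph{run profile} is known to be independent of the order of the moves~\cite{GHH21}, a fact that we do not assume but obtain along the way. By definition, it satisfies
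\begin{align*}
  x(v,s_0(v))-x(v,s_1(v))&\in\{0,1\} &&\text{for } v\in V,\\
  x^+(v)&=x^-(v) &&\text{for } v\in V\setminus T,\\
  x^+(v)&=t_v^+ &&\text{for } v\in T.
\end{align*}
Any $x:E\to\N_0$ with these three properties is called an \emph{integral switching flow}. ARRIVAL is the special case in which the terminals are the two destinations and one new vertex that sends a single token to the origin.

\subsection{Sorted Blocks}

A \emph{block partition} is a partition of $\N_0$ into intervals, called \emph{blocks}, that equals or refines
\[
  D:=\bigl\{\{0\},\ \{1\},\ \{2\},\ \{3,4\},\ \{5,\dots,8\},\ \{9,\dots,16\},\ \dots\bigr\}.
\]
Thus, every power of two is the last element of a block. The schedule of a block partition is obtained from $0101\cdots$ by sorting the letters within each block, zeros first. (The block $\{0\}$ carries no letter.) For example, the schedule of $D$ is
\[
  0\mid 1\mid 01\mid 0011\mid 00001111\mid\cdots .
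\]
Since no letter leaves its block, we have the following property.
\begin{itemize}
  \item[$(\star)$] If $c$ is the last element of a block, then the first $c$ letters of the schedule consist of $\lceil c/2\rceil$ zeros and $\lfloor c/2\rfloor$ ones, just like the first $c$ letters of $0101\cdots$.
\end{itemize}
Given a family $\calP=(P_v)_{v\in V\setminus T}$ of block partitions, a \emph{$\calP$-run} is a run in which each non-terminal $v$ follows the schedule of $P_v$. Alternating runs are the special case in which all blocks are singletons. The usual exponential bound on the length of a run (cf.~\cite{DGKMW,Has}) extends to this setting.

\begin{lemma}[Length of Runs]\label{lem:bound}
In any $\calP$-run, there are fewer than $2^m$ moves out of each non-terminal. In particular, making moves for as long as possible results in a complete run.
\end{lemma}
\begin{proof}
Stop the run at any moment. Let $a_v$ be the number of moves out of $v$ so far, so that $a_v=0$ for $v\in T$. Consider an edge $(v,w)$ with $v\notin T$. If $a_v\ge1$, then some power of two lies in $(a_v/2,a_v]$. Hence, by $(\star)$, the edge has been used at least $\lfloor a_v/4\rfloor$ times. On the other hand, there have been at most $a_w+t^+$ arrivals at $w$, because $w$ holds at most $t^+$ tokens. Thus $a_v\le 4(a_w+t^+)+3$, which implies
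\[
  a_v+3t^+\le 4\,(a_w+3t^+).
\]
Applying this along a shortest path from $v$ to $T$ gives $a_v\le 4^{n-1}\cdot 3t^+<2^m$.
\end{proof}

Consequently, an algorithm only needs to store the blocks inside $\{0,\dots,2^m\}$. We keep them in one ordered list per non-terminal.

\section{A Bisection Algorithm}\label{sec:algorithm}

In this section, we show that Algorithm~\ref{alg:main} computes the run profile in polynomial time. In each \emph{round}, it simulates the current schedules from scratch and then halves the block in which each vertex stopped. Block sizes are always powers of two, so the halves are well-defined. When counting \emph{operations}, we mean list accesses as well as additions, subtractions, comparisons, and halvings of $\bigO(m)$-bit integers.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Computing the run profile.}\label{alg:main}
$P_v\gets D$ for all $v\in V\setminus T$\;
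\While{\upshape true}{
  $y\gets$ the profile of a complete $\calP$-run \tcp*{Lemma~\ref{lem:simulate}}
  $I_v\gets$ the block of $P_v$ that contains $y^+(v)$, for all $v\in V\setminus T$\;
  \lIf{\upshape $|I_v|=1$ for all $v\in V\setminus T$}{\KwRet{$y$}}
  replace $I_v$ in $P_v$ by its two halves, for all $v$ with $|I_v|>1$\;
}
\end{algorithm}

As an example, let five tokens enter a vertex $v$ whose even edge is a loop and whose odd edge leads to a terminal. A run ends at the fifth $1$ in the schedule of $v$. The algorithm takes four rounds, with $y^+(v)=13,11,10,10$ and $I_v=\{9,\dots,16\},\{9,\dots,12\},\{9,10\},\{10\}$.

\subsection{Simulating Sorted Blocks}\label{ssec:simulate}

We first check that a round is cheap if there are few blocks, however long these blocks are.

\begin{lemma}[Bulk Simulation]\label{lem:simulate}
If the partitions in $\calP$ have a total of $K$ blocks inside $\{0,\dots,2^m\}$, then the profile of a complete $\calP$-run can be computed with $\bigO(n(n+K))$ operations.
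\end{lemma}
\begin{proof}
A sorted block consists of at most two \emph{streaks} of equal letters. At any moment, the next letter of a non-terminal $v$ determines its \emph{current edge}. Let $r_v\ge1$ be the number of unused letters in the streak of that letter. Perform the opening. Then, as long as some non-terminal $u$ holds a token, follow the current edges from $u$ until they reach a terminal or close a cycle, and make the corresponding \emph{step}:
\begin{itemize}
  \item If they reach a terminal, send $q$ tokens from $u$ along this path, one after the other. Here, $q$ is the minimum of the number of tokens on $u$ and the values $r_v$ of the non-terminals on the path.
  \item If they close a cycle $C$, send one token from $u$ to $C$, and then $\min_{v\in C}r_v$ times around $C$.
\end{itemize}
No vertex $v$ is left more than $r_v$ times in a step, so a step is a valid sequence of moves. Updating the profile, the token counts, and the positions in the schedules takes $\bigO(n)$ operations per step.

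By Lemma~\ref{lem:bound}, at most $2K$ steps use up a streak. Each of them increases the number of occupied non-terminals by at most one. Any other step sends all tokens on $u$ to a terminal, and thus decreases this number by one. Hence, there are at most $n+2K$ other steps.
\end{proof}

\subsection{Comparing Two Runs}\label{ssec:compare}

Let $x$ be the profile of a complete alternating run, and let $y$ be the profile of a complete $\calP$-run. We call a non-terminal $v$ a \emph{hit} if $x^+(v)$ and $y^+(v)$ lie in the same block of $P_v$ and this block is not a singleton.

\begin{lemma}[No Hit, No Error]\label{lem:compare}
If there is no hit, then $x=y$.
\end{lemma}
\begin{proof}
We start by comparing $x$ and $y$ on the two outgoing edges of a vertex $v$. They agree if $v$ is a terminal, since both runs have the same opening. For a non-terminal $v$, there are three cases.
\begin{itemize}
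  \item If $x^+(v)=y^+(v)$, then this number forms a singleton block, as $v$ is not a hit. By $(\star)$, we have $x=y$ on both edges.
  \item If $x^+(v)>y^+(v)$, then the two numbers lie in different blocks, so some block ends at a number $c$ with $y^+(v)\le c<x^+(v)$. By $(\star)$, the first $c$ moves out of $v$ in the run of $x$ already use each outgoing edge $e$ at least $y(e)$ times. Hence, $x\ge y$ on both edges, and $x>y$ on the edge by which the run of $x$ leaves $v$ for the last time.
  \item If $x^+(v)<y^+(v)$, then the same holds with $x$ and $y$ exchanged.
\end{itemize}

Suppose that $S:=\{v\in V\setminus T: x^+(v)>y^+(v)\}$ is non-empty. Let $E_{\mathrm{out}}$ be the set of edges from $S$ to $V\setminus S$, and let $E_{\mathrm{in}}$ be the set of edges from $V\setminus S$ to $S$. By the above, $x\ge y$ on $E_{\mathrm{out}}$ and $x\le y$ on $E_{\mathrm{in}}$. In the run of $x$, consider the last move that starts at a vertex of $S$. It ends outside $S$, because otherwise its token would have to make another such move. So it uses an edge of $E_{\mathrm{out}}$, and $x>y$ on this edge by the second case. Finally, all tokens start and end on terminals, so each run enters $S$ as often as it leaves $S$. Summing over edges, we obtain the contradiction
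\[
  x(E_{\mathrm{in}})=x(E_{\mathrm{out}})>y(E_{\mathrm{out}})=y(E_{\mathrm{in}})\ge x(E_{\mathrm{in}}).
\]
Thus, the second case never occurs. Exchanging $x$ and $y$ in this argument rules out the third case, and we conclude that $x=y$.
\end{proof}

\subsection{Counting the Rounds}\label{ssec:rounds}

It remains to observe that every hit advances one of the binary searches. The other halvings may be useless, but each of them only adds one block.

\begin{theorem}\label{thm:main}
On every G-ARRIVAL instance, Algorithm~\ref{alg:main} returns the run profile, and hence an integral switching flow. It takes at most $nm$ rounds and $\bigO(n^4m^2)$ operations on $\bigO(m)$-bit integers, where $m=\bigO(n+\log t^+)$.
\end{theorem}
\begin{proof}
Let $x$ be the profile of an arbitrary complete alternating run, which exists by Lemma~\ref{lem:bound}. In a round without a hit, Lemma~\ref{lem:compare} gives $y=x$. Then each $I_v$ contains both $x^+(v)$ and $y^+(v)$, so it is a singleton, and the algorithm returns $x$.

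In a round with a hit $v$, the algorithm does not return, and it halves the block of $P_v$ that contains $x^+(v)$. By Lemma~\ref{lem:bound}, this block initially has size at most $2^m$, so $v$ is a hit in at most $m$ rounds. As there are at most $n-1$ non-terminals, one of the first $nm$ rounds has no hit. The algorithm therefore returns $x$. Since the run was arbitrary, this also shows that all complete alternating runs have the same profile.

Each partition starts with $m+2$ blocks inside $\{0,\dots,2^m\}$ and gains at most one block per round. Thus, Lemma~\ref{lem:simulate} always applies with $K=\bigO(n^2m)$, and a round takes $\bigO(n^3m)$ operations.
\end{proof}

The main theorem of~\cite{Has} follows. As usual, the factors in the exponent of~\eqref{eq:treewidth} are understood to be at least one, since otherwise there would be no time to read the input.

\begin{corollary}[Treewidth Bound]
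For a G-ARRIVAL instance of treewidth $k$, an integral switching flow and the number of tokens arriving at each terminal can be computed within the time bound~\eqref{eq:treewidth}. In particular, ARRIVAL can be decided in time $2^{\bigO(k\log^2 n)}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, we can compute the run profile in time $(n+\log t^+)^{\bigO(1)}=2^{\bigO(\log(|V|+\log t^+))}$. For ARRIVAL, take $t^+=1$.
\end{proof}

\end{document}
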